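\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Excess of new stable antiquarks after a first order electroweak phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The balance between the baryon asymmetry and the excess of stable 4th generation quarks has so far been derived from chemical equilibrium in a homogeneous plasma. This fails at a first order electroweak phase transition, where bubble walls reflect the heavy quarks and sphalerons convert the accumulated excess into ordinary baryons. For nonrelativistic walls we solve this transport problem in closed form, for any number of charges and to all orders in the sphaleron rate. The frozen charges obey one linear relation, whose two opposite limits are the known second order and first order relations. For a family with its own gauge charge and $B=L$, we show that a baryon excess comes with an excess of $\bar U$ antiquarks for every mass spectrum, and we bound their ratio from both sides. At wall speed $0.1$ the excess is about 200 times its equilibrium value. In a reference model the quark mass needed for dark atoms rises from $1.8$ to about $3$~TeV.
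\end{abstract}

\section{Introduction}

Whatever produced the baryon asymmetry of the universe, electroweak sphalerons reprocessed it until the electroweak phase transition (EWPT). If new stable fermions take part in sphaleron transitions, their excess is tied to that of baryons. A Boltzmann factor can then make TeV particles a dark matter candidate of the right density \cite{BCF}.

Dark atoms are a candidate of this kind. In their 4th generation version, a $(\bar U\bar U\bar U)$ cluster of charge $-2$ binds primordial helium \cite{Kh,BKS}. The sign of the excess matters as much as its size, since an excess of $U$ would give anomalous helium. Chaudhuri and Khlopov \cite{CK} related this excess to the baryon asymmetry for a second order EWPT, by analogy with the technicolor calculation of \cite{GKS}. The equilibrium equations of a long-lived fourth family, with mass effects, are given in \cite{MRSY}. Beylin, Khlopov and Sopin studied sphaleron freeze-out both above and below the transition, for a new family \cite{BKS23} and for technicolor \cite{BKS24}. For the standard model (SM) crossover, freeze-out is now known precisely \cite{Benso}.

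All these works treat the plasma as homogeneous. For a first order EWPT, the usual prescription \cite{HT,GKS} is to freeze the equilibrium charges of the symmetric phase. But a quark with $m\gg T$ inside a bubble can hardly enter it. Its excess accumulates ahead of the wall, where sphalerons are still active.

The ingredients of this effect are known separately. Charge pile-up at a wall was studied for the QCD transition \cite{Witten,KS}. Reflection followed by annihilation defines filtered dark matter \cite{BKL,CJS}. CP violation at a wall can create a dark asymmetry \cite{Kaplan,Ahm}. Diffusion ahead of a wall is standard in electroweak baryogenesis \cite{CKN,JPT}, as is its analysis by eigenmodes \cite{White,FLNV}. To our knowledge, the sphaleron reprocessing of a pre-existing heavy excess in this layer has not been computed. It needs no CP violation, and it cannot be treated to first order in the sphaleron rate.

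In this work we compute it. Section 2 describes the 4th generation and the equilibrium relations. Section 3 derives their replacement, Eq.~(\ref{main}). Section 4 establishes the sign and value of the antiquark excess, Eqs.~(\ref{ratio}) and (\ref{fast}). The dark atom density and the conclusions follow.

\section{A short account of the $4^{th}$ generation}

We add to the SM a chiral family $U,D,N,E$, including $N_R$, which does not mix with the ordinary ones. Let $B,L$ be the ordinary baryon and lepton number densities, and $B',L'$ those of the new family. One sphaleron transition changes the corresponding charges by
\begin{equation}
a=(3,3,1,1).
\end{equation}
Thus $B-L$, $B'-L'$ and $X=B-3B'$ are conserved. If $X=0$, then $B'=B/3$ in any thermal history. A $\bar U$ excess therefore requires a primordial $X\neq0$, which we assume.

We measure susceptibilities in units of $T^2/6$. A chiral fermion state of mass $m$ has the weight
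\begin{equation}
\sigma=\frac{3}{2\pi^2}\int_0^\infty \frac{p^2\,dp}{\cosh^2\left(\frac12\sqrt{p^2+m^2/T^2}\right)}\in(0,1].
\end{equation}
For $x=m/T\gg1$ one has $\sigma\simeq 6x^2\mathrm K_2(x)/\pi^2$, where $\mathrm K_2$ is the modified Bessel function.

Let the global charges have unscreened susceptibilities $\chi_j$, and let $w_j$ be the mean gauge charge per unit of charge $j$. Gauge neutrality eliminates the gauge potential. The densities $n$ and chemical potentials $\mu$ are then related by $n=\chi\mu$, where
\begin{equation}\label{schur}
(\chi^{-1})_{ij}=\frac{\delta_{ij}}{\chi_j}+\frac{w_iw_j}{S},\qquad
S=\chi_{\rm gauge}-\sum_j\chi_jw_j^2 ,
\end{equation}
and $\chi_{\rm gauge}$ is the susceptibility of the gauge charge.

In the symmetric phase the gauge charge is hypercharge. We write $y,s$ for $w,S$ there. With Yukawa interactions in equilibrium and $n_H\geq1$ Higgs doublets sharing one chemical potential, counting the states gives
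\begin{equation}\label{sym}
\chi_j=\left(4,9,\tfrac43,4\right),\qquad
y=\left(\tfrac12,-\tfrac23,\tfrac12,-\tfrac12\right),\qquad s=7+n_H .
\end{equation}
In the broken phase, as in \cite{CK,HT}, it is the electric charge. We denote the matrix by $\chi_b$, and find
\begin{align}
\chi_j&=\left(\tfrac23(5+\sigma_t),\ 9,\ \tfrac23(\sigma_U+\sigma_D),\ 2(\sigma_N+\sigma_E)\right),\nonumber\\
w&=\left(\frac{1+2\sigma_t}{5+\sigma_t},\ -\frac23,\ \frac{2\sigma_U-\sigma_D}{\sigma_U+\sigma_D},\ -\frac{\sigma_E}{\sigma_N+\sigma_E}\right),\label{brok}\\
S&=\frac{18(2+\sigma_t)}{5+\sigma_t}+2+\frac{6\sigma_U\sigma_D}{\sigma_U+\sigma_D}+\frac{2\sigma_N\sigma_E}{\sigma_N+\sigma_E}+S_{\rm bos}\geq\frac{46}{5}.\nonumber
\end{align}
Here $S_{\rm bos}\ge0$ comes from charged bosons and equals 6 for a light $W$.

Sphaleron equilibrium means $a\cdot\mu=0$. The known relations are therefore
\begin{equation}\label{known}
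a\cdot\chi_b^{-1}n=0\quad\text{(second order)},\qquad
a\cdot\chi^{-1}n=0\quad\text{(first order)}.
\end{equation}
Without the new family, and with $n_H=1$ and light $t,W$, these give the familiar $B/(B-L)=12/37$ and $28/79$ \cite{HT}. The first is the relation of \cite{CK}, with the multiplicities of a family \cite{MRSY} in place of those of technibaryons.

\section{Sphaleron balance at a bubble wall}

Consider a planar wall at $z=0$. The symmetric phase occupies $z>0$ and flows towards the wall at speed $v\ll1$. We make the usual assumptions of electroweak transport theory: the profile is stationary, the response is linear and diffusive, and sphalerons are switched off inside the bubble. Stationarity is natural because the sphaleron time, about $10^6/T$, is far shorter than the Hubble time, about $10^{15}/T$. If $B'-L'$ is not screened by a gauge field, the time it needs to leak through the wall must also be short.

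Each reaction other than the sphaleron is taken to be either fast or frozen on the time scale of the diffusion layer. A fast reaction is eliminated, while a frozen one adds a charge to the list. This section applies to any list of $k$ charges, with $a\in\mathbb R^k$ their change in one transition.

The densities are $\chi\mu$ and the diffusion currents are $-K\mu'$. Debye screening sets the gauge densities and currents to zero \cite{ClK}, and is included in $\chi$ and $K$. We use only that these matrices are symmetric and positive definite. If $\Gamma$ is the Chern--Simons diffusion rate per unit volume, the net transition rate is $-(\Gamma/2T)\,a\cdot\mu$. In our units the continuity equation is
\begin{equation}\label{ode}
K\mu''+v\chi\mu'=g\,a\,(a\cdot\mu),\qquad g=\frac{3\Gamma}{T^3},\qquad z>0 .
\end{equation}
Far from the wall, $\mu'\to0$ and $\mu\to\mu_\infty$, with $a\cdot\mu_\infty=0$. We put $n_\infty=\chi\mu_\infty$.

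From now on, $vn$ denotes the flux of charge into the bubble. Ratios of the components of $n$ are the frozen ratios that we seek. The boundary conditions are
\begin{equation}\label{bc}
(K\mu'+v\chi\mu)(0)=vn,\qquad \mu(0)=Rn .
\end{equation}
The second is the linear response of the wall and the bubble interior. The matrix $R$ is arbitrary for now.

Set $u=\mu-\mu_\infty$ and $\omega(z)=(g/v)\int_z^\infty a\cdot u\,dz'$. Integrating Eq.~(\ref{ode}) once gives
\begin{equation}\label{first}
Ku'+v\chi u=-va\omega,\qquad \omega'=-\frac gv\,a\cdot u .
\end{equation}
At $z=0$ this says that $n=n_\infty-aW$, where $W=\omega(0)$. In the variables $\xi=K^{1/2}u$ and $\eta=v\omega/\sqrt g$, the system is symmetric:
\begin{equation}
\begin{pmatrix}\xi\\ \eta\end{pmatrix}'=-M\begin{pmatrix}\xi\\ \eta\end{pmatrix},\qquad
M=\begin{pmatrix}vK^{-1/2}\chi K^{-1/2}&\sqrt g\,K^{-1/2}a\\ \sqrt g\,a^TK^{-1/2}&0\end{pmatrix}.
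\end{equation}
The upper left block is positive definite, and its Schur complement is $-(g/v)\,a\cdot\chi^{-1}a<0$. So $M$ has $k$ positive eigenvalues and exactly one negative eigenvalue.

Define $q>0$ and $\varphi$ by
\begin{equation}\label{root}
q=g\,a\cdot\varphi,\qquad \varphi=(v\chi+qK)^{-1}a .
\end{equation}
The root exists and is unique, because $a\cdot\varphi$ is positive and decreases with $q$. Direct multiplication shows that $(-\sqrt g\,K^{1/2}\varphi,\,1)$ is an eigenvector of $M$ with eigenvalue $-q$. A solution decays at infinity if and only if its initial value is orthogonal to this vector, that is,
\begin{equation}
\frac{vW}{g}=\varphi\cdot K(Rn-\mu_\infty).
\end{equation}
Multiply by $q=g\,a\cdot\varphi$ and use $aW=\chi\mu_\infty-n$. The result is
\begin{equation}
\varphi\cdot(vn+qKRn)=\varphi\cdot(v\chi+qK)\mu_\infty=a\cdot\mu_\infty=0 .
\end{equation}
The initial state has dropped out. The frozen charges therefore satisfy
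\begin{equation}\label{main}
\boxed{\ \ell\cdot n=0,\qquad \ell=(v+qR^TK)\,(v\chi+qK)^{-1}a .\ }
\end{equation}
Every step is reversible. Hence, whenever $\ell\cdot a\neq0$, the problem (\ref{ode})--(\ref{bc}) has exactly one solution, with $W=\ell\cdot n_\infty/\ell\cdot a$. For the four charges of Section 2, Eq.~(\ref{main}) takes the form used in \cite{CK},
\begin{equation}
-\frac{B'}{B}=\frac{1}{\ell_{B'}}\left(\ell_B+\ell_L\frac LB+\ell_{L'}\frac{L'}{B}\right),
\end{equation}
but the coefficients now depend on the wall speed.

To interpret the result, introduce the diffusion modes $K\chi^{-1}e_i=\mathcal D_ie_i$, normalized by $e_i\cdot\chi^{-1}e_j=\delta_{ij}$. Expand $a=\sum_i\alpha_ie_i$ and put $c=qK\varphi$. Then
\begin{gather}
\ell=\chi^{-1}(a-c)+R^Tc,\qquad c=\sum_i\theta_i\alpha_ie_i,\label{modes}\\
\theta_i=\frac{q\mathcal D_i}{v+q\mathcal D_i}\in(0,1),\qquad
q=g\sum_i\frac{\alpha_i^2}{v+q\mathcal D_i}.\label{theta}
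\end{gather}
Each mode feels the bubble interior with weight $\theta_i$ and the symmetric phase with weight $1-\theta_i$.

It remains to specify $R$. Let the plasma leave the wall at speed $v_b$, and set $r=v/v_b$. Conservation of energy flux makes $r$ the ratio of the broken and symmetric phase enthalpies, so $0<r\le1$. The densities inside are $rn$. The chemical potentials there are constant, since nonconstant solutions of the diffusion equation grow as $z\to-\infty$. To leading order in $v$ they are also continuous across the wall. Thus
\begin{equation}\label{R}
R=r\chi_b^{-1}.
\end{equation}

The error in Eq.~(\ref{R}) is not amplified by a small $\chi_b$. For a single charge, let the wall occupy a finite interval ending at $z=0$, with local values $\chi(z)$, $K(z)$ and $v(z)$. Integrating the constant flux condition gives
\begin{equation}
R=v\int_{-\infty}^0\frac{dz}{K(z)}\exp\left[-\int_z^0\frac{v(z')\chi(z')}{K(z')}\,dz'\right].
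\end{equation}
This is a normalized average of $v/[v(z)\chi(z)]$. The interior has the weight $e^{-p}$, where $p=\int_{\rm wall}v(z)\chi(z)\,dz/K(z)$. If $v(z)\chi(z)$ is smallest in the interior, it follows that $e^{-p}r/\chi_b\le R\le r/\chi_b$. The number $p$ is the wall thickness in units of the diffusion length $\mathcal D/v$. For a wall thinner than the mean free path we expect instead a factor $e^{O(vm/T)}$, which we do not compute. Such corrections change $R$ but not Eq.~(\ref{main}).

As $v\to0$, all $\theta_i\to1$ and $\ell\to r\chi_b^{-1}a$. As $g\to0$ at fixed $R$, all $\theta_i\to0$ and $\ell\to\chi^{-1}a$. These are the two relations (\ref{known}). The second limit is not uniform in the quark mass, because $R$ contains $1/\sigma_U$. This is why the usual first order prescription fails for heavy quarks.

\section{Sign and value of the antiquark excess}

The stability of the new family can be ensured by a new gauge charge \cite{BKS}. We take it to be $B'-L'$. Screening then imposes $B'=L'\equiv h$, leaving one heavy charge with $a_h=1$. An index $l$ will denote the light charges.

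By Eq.~(\ref{sym}), $h$ carries no hypercharge. So $\chi$ is block diagonal, with $\chi^{-1}_{hh}=\frac34+\frac14=1$. We assume that $K$ is block diagonal too. This holds if drag between species is neglected and $U_R,D_R$ diffuse equally, as do $N_R,E_R$, for then the heavy current carries no hypercharge either. The light block of $K$ is arbitrary. We write $\mathcal D$ and $\theta$ for the parameters of the heavy mode, and define
\begin{equation}
\kappa=\frac{g\mathcal D}{v^2},\qquad A=a\cdot\chi^{-1}a,\qquad
\rho=\frac{3}{2(\sigma_U+\sigma_D)}+\frac{1}{2(\sigma_N+\sigma_E)}\geq1 .
\end{equation}
Equation (\ref{theta}) implies $g/(v+q\mathcal D)\le q\le gA/v$. The first inequality gives $\theta\geq\kappa(1-\theta)^2\geq\kappa(1-2\theta)$. Together they give
\begin{equation}\label{thb}
\frac{\kappa}{1+2\kappa}\le\theta\le\frac{A\kappa}{1+A\kappa}.
\end{equation}

First let the Yukawa interactions be fast, as in \cite{CK}. The light charges are then $(B,L)$, with $a_l=(3,3)$. Define $\|x\|^2=x\cdot\chi_{ll}^{-1}x$. Then
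\begin{equation}
A_l\equiv\|a_l\|^2=\frac{13}{4}+\frac1{4s}\le\frac{105}{32}<1.82^2,\qquad A=A_l+1 .
\end{equation}
Since $\|x\|^2\geq x_B^2/4+x_L^2/9$, any covector $f$ obeys $|f\cdot x|\le|f|_*\|x\|$, with $|f|_*^2=4f_B^2+9f_L^2$. Since $0<\theta_i<1$, Eq.~(\ref{modes}) gives
\begin{equation}\label{ball}
0\le t\equiv a_l\cdot\chi_{ll}^{-1}c_l\le A_l,\qquad \|c_l\|\le\sqrt{A_l},\qquad
\left\|c_l-\tfrac12a_l\right\|\le\tfrac12\sqrt{A_l}.
\end{equation}
Put $w_h=w_{B'}+w_{L'}$. For all masses, Eq.~(\ref{brok}) gives
\begin{equation}\label{ranges}
\tfrac15\le w_B\le\tfrac12,\qquad |w_h|\le2,\qquad |w_l\cdot a_l|=2-3w_B\le\tfrac75,\qquad |w_l|_*\le\sqrt5 .
\end{equation}

With the wall matrix (\ref{R}), the heavy component of $\ell$ is
\begin{equation}
\ell_h=1-\theta+r\theta\left(\rho+\frac{w_h^2}{S}\right)+r\,\frac{w_h\,(w_l\cdot c_l)}{S}.
\end{equation}
By (\ref{ball}) and (\ref{ranges}), $|w_l\cdot c_l|\le0.7+0.91\sqrt5<2.74$. As $S\ge9.2$, the last term is less than $0.6r$ in magnitude. Also $1-\theta+r\theta\rho\geq r$ and $w_h^2/S<1$. Therefore
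\begin{equation}\label{lh}
\ell_h=r\theta\rho+\delta>0.4\,r,\qquad -0.6<\delta<1.6 .
\end{equation}

For the light components, define $3C=\ell_l\cdot a_l$ and $f=[(\chi_b^{-1})_{ll}-\chi_{ll}^{-1}]a_l$. Then
\begin{equation}\label{C}
3C=A_l-(1-r)t+r\,f\cdot c_l+r\theta\,\frac{w_h(w_l\cdot a_l)}{S},
\end{equation}
where
\begin{equation}
f_B=\frac{9}{2(5+\sigma_t)}-\frac34-\frac{w_B(2-3w_B)}{S}+\frac1{4s},\qquad
f_L=\frac{2(2-3w_B)}{3S}-\frac1{3s}.
\end{equation}
Using $s\geq8$, $S\geq9.2$ and $0<w_B(2-3w_B)\le\frac13$, we obtain $|f_B|<0.182$ and $|f_L|<0.102$. Hence $|f|_*<0.48$. The last two terms of Eq.~(\ref{C}) are together bounded by
\begin{equation}
r\left(0.48\times1.82+\frac{2\times1.4}{9.2}\right)<1.2\,r .
\end{equation}
The first two terms sum to a value between $rA_l$ and $A_l$. Thus $2r<3C<4.5$. In particular $\ell\cdot a=3C+\ell_h>0$, so the stationary solution exists and is unique.

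Now let the primordial asymmetry have $B-L=0$, as in \cite{MRSY}. Then $n_l=(B/3)a_l$, and Eq.~(\ref{main}) becomes $CB+\ell_hB'=0$. We conclude that
\begin{equation}\label{ratio}
\boxed{\ \frac{B'}{B}=-\frac{C}{r\theta\rho+\delta}<0,\qquad \frac{2r}{3}<C<\frac32,\qquad -0.6<\delta<1.6 .\ }
\end{equation}
A baryon excess is accompanied by an antiquark excess for all masses, all values of $\kappa$, and all light diffusion constants. No initial charge ratio remains. Equations (\ref{thb}) and (\ref{ratio}) bound the excess from both sides without any knowledge of light particle transport. The baryon density is $B=X\ell_h/(\ell_h+3C)$, which tends to $X$ for heavy quarks.

At larger wall speeds the light Yukawa interactions are frozen in the layer, and the list of light charges is longer. The leading result does not depend on this list, as we now show for arbitrary $L/B$. Let $\epsilon=gA\max_i\mathcal D_i/v^2\ll1$. For lepton diffusion constants near $100/T$ \cite{JPT} and the rate used in Section 5, $\epsilon\sim10^{-3}/v^2$. Equation (\ref{theta}) gives
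\begin{equation}
\frac{gA}{v(1+\epsilon)}\le q\le\frac{gA}{v},\qquad \theta_i\le\epsilon,\qquad \theta=A\kappa\,[1+O(\epsilon)] .
\end{equation}
Write $n=P+ah$ and $n_\infty=P+ah_\infty$. The vector $P$ is the same in both and has only light components. Equilibrium at infinity gives $a\cdot\chi^{-1}P=-Ah_\infty$.

Only the entry $R_{hh}$ grows with the heavy masses. Treating the other entries as bounded, Eq.~(\ref{modes}) yields
\begin{equation}
\ell\cdot P=-Ah_\infty+O(\epsilon)\|P\|,\qquad
\ell\cdot a=A\,(1+\kappa R_{hh})\,[1+O(\epsilon)] .
\end{equation}
Since $h=-\ell\cdot P/\ell\cdot a$, we find, uniformly in $R_{hh}\geq0$,
\begin{equation}\label{fast}
\boxed{\ B'=\frac{B'_\infty+O(\epsilon)\|P\|}{1+\kappa R_{hh}} .\ }
\end{equation}
The product $\kappa R_{hh}$ is the ratio of sphaleron conversion in the layer to leakage through the wall. The usual first order prescription sets it to zero. For heavy quarks it is large even though $\kappa$ is small.

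Far from the wall all Yukawa interactions are in equilibrium, so $B'_\infty$ follows from Eq.~(\ref{sym}). For $n_H=1$,
\begin{equation}
B'_\infty=-\frac{23(B-3B')+12(L-3B')}{137}.
\end{equation}
If $U$ is the lighter new quark, with $\sigma_D\ll\sigma_U\ll\sigma_N$, then $R_{hh}\simeq3r/(2\sigma_U)$. For $\kappa R_{hh}\gg1$ we obtain
\begin{equation}\label{simple}
-\frac{B'}{B}\simeq\frac{2\sigma_U}{411\,r}\,\frac{v^2T^3}{3\Gamma\mathcal D}\left(23+12\frac LB\right).
\end{equation}
To leading order in $\epsilon$, antiquarks are thus in excess precisely when $L/B>-23/12$. Compared with the second order relation, the Boltzmann factor is multiplied by a large factor proportional to $v^2$.

\section{Density of dark atoms}

We assume that the symmetric component annihilates and that the excess forms dark atoms \cite{Kh,BKS}. Neglecting $m_N$ against $3m$, where $m$ is the $U$ mass,
\begin{equation}
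\frac{\Omega_{DM}}{\Omega_B}=\frac{3m}{m_p}\left|\frac{B'}{B}\right| .
\end{equation}
Later entropy production dilutes both densities equally and cancels here. As in \cite{CK}, we identify the mass behind the wall with the present mass.

For a reference model take $B=L$, fast Yukawa interactions, $n_H=1$, light $t$ and $W$, $\sigma_D\ll\sigma_U\ll\sigma_N$, $\sigma_E\ll\sigma_N$, and a common diffusion constant. Then $S\simeq17$, $w_h\simeq2$ and $c=\theta a$, so that
\begin{equation}
\frac{\theta}{(1-\theta)^2}=\frac{137}{32}\,\kappa,\qquad
3C=\frac{105}{32}(1-\theta)+\frac{109}{34}\,r\theta .
\end{equation}
With $x=m/T$, Eq.~(\ref{ratio}) gives
\begin{equation}\label{mass}
\frac{\Omega_{DM}}{\Omega_B}\simeq\frac{12\,C}{\pi^2r\theta}\,\frac{T}{m_p}\,x^3\,\mathrm K_2(x).
\end{equation}

We use the SM value $\Gamma=8\times10^{-7}T^4$ \cite{DRT}, the quark value $\mathcal D=6/T$ \cite{JPT}, and $T=179$~GeV as in \cite{CK}. We set $r=0.8$, the fraction of degrees of freedom left when the new family becomes heavy. Then $\kappa=1.44\times10^{-5}/v^2$. Table~\ref{tab} gives the solutions of Eq.~(\ref{mass}) for the observed ratio $5.36$ \cite{Planck}.

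\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
$v$ & $\to0$ & $0.01$ & $0.03$ & $0.1$\\ \hline
$\theta$ & $1$ & $0.30$ & $0.060$ & $0.0061$\\
$x^3\mathrm K_2(x)$ & $2.2\times10^{-2}$ & $5.4\times10^{-3}$ & $1.0\times10^{-3}$ & $1.0\times10^{-4}$\\
$m/T$ & $10.0$ & $11.8$ & $13.8$ & $16.5$\\
$m$ (TeV) & $1.8$ & $2.1$ & $2.5$ & $3.0$
\end{tabular}
\caption{The $U$ mass at which dark atoms make up the dark matter in the reference model. The column $v\to0$ coincides with the second order result.}
\label{tab}
\end{table}

At $v=0.1$ and the corresponding mass, the second order relation underestimates the density by a factor of about 200. The symmetric phase value $B'/B=-35/32$ overestimates it by about 2000.

The mass depends only logarithmically on the transport inputs. A factor $e$ in $\Gamma$, $\mathcal D$ or $R_{hh}$ shifts $m/T$ by at most about $1.3$. This is also the size of the expected wall correction in the last column, where $vm/T$ is of order one.

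\section{Conclusions}

We have extended the relation between the excess of new stable quarks and the baryon asymmetry to a first order EWPT. Equation (\ref{main}) is the exact solution of the stationary diffusion problem and requires only one scalar root. It contains both equilibrium relations as limits. Since it holds for any list of charges, it also applies to technibaryons and to other stable particles produced by sphalerons.

For a family with gauged $B'-L'$ and $B=L$, Eq.~(\ref{ratio}) fixes the sign of the excess as the one needed for dark atoms, and bounds its size. For faster walls, Eq.~(\ref{fast}) gives the excess whether the light Yukawa interactions are fast or frozen. The dark atom mass thereby becomes a function of the wall speed.

Stationarity has been assumed, and relativistic walls are not covered. Equation (\ref{main}) needs no weak coupling, but the weights (\ref{sym}) and (\ref{brok}) are the ideal gas ones used in the earlier work. Chiral quarks of TeV mass lie beyond the perturbative unitarity bound \cite{CFH}, and they need an extended Higgs sector to comply with Higgs data. We have not constructed such a sector. Once one is specified, it enters the balance through $\chi$, $K$, $R$, $\Gamma$ and $v$.

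\begin{thebibliography}{99}
\bibitem{BCF} Barr, S.M.; Chivukula, R.S.; Farhi, E. {\em Phys. Lett. B} {\bf 1990}, {\em 241}, 387.
\bibitem{Kh} Khlopov, M.Y. Composite dark matter from the fourth generation. {\em JETP Lett.} {\bf 2006}, {\em 83}, 1.
\bibitem{BKS} Belotsky, K.M.; Khlopov, M.Y.; Shibaev, K.I. Composite dark matter and its charged constituents. arXiv:astro-ph/0604518.
\bibitem{CK} Chaudhuri, A.; Khlopov, M.Y. Charge asymmetry of new stable quarks in baryon asymmetrical Universe. arXiv:2110.09973.
\bibitem{GKS} Gudnason, S.B.; Kouvaris, C.; Sannino, F. Dark matter from new technicolor theories. {\em Phys. Rev. D} {\bf 2006}, {\em 74}, 095008.
\bibitem{MRSY} Murayama, H.; Rentala, V.; Shu, J.; Yanagida, T.T. Saving fourth generation and baryon number by living long. arXiv:1012.0338.
\bibitem{BKS23} Beylin, V.A.; Khlopov, M.Y.; Sopin, D.O. Charge asymmetry of new stable families in baryon asymmetrical Universe. {\em Symmetry} {\bf 2023}, {\em 15}, 657.
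\bibitem{BKS24} Beylin, V.A.; Khlopov, M.Y.; Sopin, D.O. Balancing baryon and asymmetric dark matter excess. arXiv:2401.06632; see also {\em Symmetry} {\bf 2024}, {\em 16}, 311.
\bibitem{Benso} Benso, C.; B\"odeker, D.; Kamada, K.; Mukaida, K.; Sagunski, L.; Schicho, P.; Schmitz, K. Baryon number freeze-out in the Standard Model, precisely. arXiv:2609.07467.
\bibitem{HT} Harvey, J.A.; Turner, M.S. {\em Phys. Rev. D} {\bf 1990}, {\em 42}, 3344.
\bibitem{Witten} Witten, E. Cosmic separation of phases. {\em Phys. Rev. D} {\bf 1984}, {\em 30}, 272.
\bibitem{KS} Kurki-Suonio, H. {\em Phys. Rev. D} {\bf 1988}, {\em 37}, 2104.
\bibitem{BKL} Baker, M.J.; Kopp, J.; Long, A.J. Filtered dark matter at a first order phase transition. {\em Phys. Rev. Lett.} {\bf 2020}, {\em 125}, 151102.
\bibitem{CJS} Chway, D.; Jung, T.H.; Shin, C.S. {\em Phys. Rev. D} {\bf 2020}, {\em 101}, 095019.
\bibitem{Kaplan} Kaplan, D.B. {\em Phys. Rev. Lett.} {\bf 1992}, {\em 68}, 741.
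\bibitem{Ahm} Ahmadvand, M. Filtered asymmetric dark matter during the Peccei-Quinn phase transition. arXiv:2108.00958.
\bibitem{CKN} Cohen, A.G.; Kaplan, D.B.; Nelson, A.E. Diffusion enhances spontaneous electroweak baryogenesis. {\em Phys. Lett. B} {\bf 1994}, {\em 336}, 41.
\bibitem{JPT} Joyce, M.; Prokopec, T.; Turok, N. Non-local electroweak baryogenesis. Part I: Thin wall regime. arXiv:hep-ph/9410281.
\bibitem{White} White, G.A. General analytic solutions to coupled transport equations during cosmic phase transitions. arXiv:1510.03901.
\bibitem{FLNV} Fuchs, E.; Losada, M.; Nir, Y.; Viernik, Y. Analytic techniques for solving the transport equations in electroweak baryogenesis. arXiv:2007.06940.
\bibitem{ClK} Cline, J.M.; Kainulainen, K. Diffusion and Debye screening near expanding domain walls. arXiv:hep-ph/9506285.
\bibitem{DRT} D'Onofrio, M.; Rummukainen, K.; Tranberg, A. {\em Phys. Rev. Lett.} {\bf 2014}, {\em 113}, 141602.
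\bibitem{Planck} Planck Collaboration. {\em Astron. Astrophys.} {\bf 2020}, {\em 641}, A6.
\bibitem{CFH} Chanowitz, M.S.; Furman, M.A.; Hinchliffe, I. {\em Nucl. Phys. B} {\bf 1979}, {\em 153}, 402.
\end{thebibliography}
\end{document}
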